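\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb, amsthm, amsmath}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Example}[Definition]{Example}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\e}{\mathfrak e}
\newcommand{\B}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cyc}{\mathrm{cyclic}}

\title{The universal central extension of a Poisson Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
For a Poisson manifold $(M,\pi)$ without zeros, we prove that the commutator ideal of $C^\infty(M)$ is perfect, with universal central extension $\Omega^1(M)/(2\delta-d\iota_\pi)\Omega^2(M)$. We extend this to Jacobi manifolds, to abstract Poisson and Jacobi algebras in characteristic zero, and to Poisson manifolds with finitely many zeros of semisimple isotropy.
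\end{abstract}

\tableofcontents

\section{Introduction}

This article takes up a problem raised by \cite{JV16, JRV20}. For a symplectic manifold, Janssens and Vizman identified the universal central extension of the Lie algebra of Hamiltonian vector fields with $\Omega^1/\delta\Omega^2$, where $\delta$ is the Koszul differential. Janssens, Ryvkin and Vizman then considered Poisson manifolds. They showed that $\Omega^1/\delta\Omega^2$ is a central extension of the commutator ideal $I$ of $C^\infty(M)$ when a certain obstruction vanishes. This leaves open what the central extensions of $I$ and of $C^\infty(M)$ actually are.\\

We classify them for every Poisson manifold whose bivector has no zeros, with no assumption on the rank or on the symplectic foliation. The Koszul differential has to be replaced by $D=2\delta-d\iota_\pi$. The quotient $\Omega^1/D\Omega^2$ is always a Lie algebra, and Theorem \ref{thm:main} states that it is the universal central extension of $I$. The proof is algebraic. It applies to abstract Poisson algebras, which may be singular or infinitely generated, and to Jacobi brackets. The symplectic theorem, the recent theorem on contact vector fields \cite{Con26} (for cooriented contact structures) and a classification for locally conformally symplectic manifolds each follow in a few lines. In Theorem \ref{thm:zeros} we also allow zeros with semisimple isotropy, which covers the duals of all semisimple Lie algebras. Arbitrary zeros are not covered, and an example shows that the classification can fail there.\\

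We first review the known cases and define the extension. Next we develop a symbol calculus for bilinear maps on a Jacobi algebra. We use it to prove the main theorem, and compare the result with the extension of \cite{JRV20}. The last section deals with zeros.

\section{Central extensions of Lie algebras of functions}

In this section we recall earlier results, fix the setting and construct the candidate for the universal extension.

\subsection{Symplectic and Poisson manifolds}

The following description goes back to Kirillov and Roger \cite{Rog95}.

\begin{Theorem}[\cite{JV16}]\label{thm:JV}
For a compact connected symplectic manifold, $\Omega^1/\delta\Omega^2$ with the bracket $[\alpha,\beta]=\delta\alpha\cdot d\delta\beta$ is the universal central extension of the Lie algebra of Hamiltonian vector fields.
\end{Theorem}

The non-compact case is also treated in \cite{JV16}. Further known cases include a family of algebraic Hamiltonian Lie algebras \cite{Su03}, loops of area-preserving vector fields on the sphere \cite{JW26}, and contact vector fields \cite{Con26}. For general Poisson manifolds there is the following existence result.

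\begin{Proposition}[{\cite[Section 5]{JRV20}}]
Assume that for all functions $f,g,h$
\begin{equation}\label{eq:JRV}
f\,d\{g,h\}-\{g,h\}\,df+\cyc\in\delta\Omega^2 .
\end{equation}
Then $\Omega^1/\delta\Omega^2$ is a central extension of the commutator ideal by $H_1^{\rm can}(M)$.
\end{Proposition}

Our proofs use neither of these two statements.

\subsection{Jacobi algebras}

\begin{Definition}[cf.\ \cite{Kir76}]
A \emph{Jacobi algebra} is a commutative unital algebra $P$ with a Lie bracket
\[
\{f,g\}=\pi(f,g)+fEg-gEf,
\]
where $\pi$ is a skew-symmetric biderivation and $E$ is a derivation. It is a \emph{Poisson algebra} if $E=0$. Let $\m$ be the ideal generated by all $\pi(f,g)$. We say that $P$ \emph{has no zeros} if $\m=P$.
\end{Definition}

We write $I=\{P,P\}$, $J=\{I,I\}$ and $\ad_u=\{u,\cdot\}$. The derivation $X_u=\pi(u,\cdot)+uE$ satisfies $[\ad_u,a]=X_u(a)$ for the operator of multiplication by $a\in P$. Hence $u\mapsto X_u$ is a Lie algebra morphism. The bracket is of first order in $u$, and $X_{au}(a)=aX_u(a)$. Together these give
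\begin{equation}\label{eq:square}
\ad_{a^2u}=2\,\ad_{au}\circ a-\ad_u\circ a^2 .
\end{equation}

We treat two settings at once.
\begin{itemize}
\item In the \emph{algebraic setting}, $P$ is any Jacobi algebra over a field of characteristic zero, $\Omega^k$ denotes K\"ahler forms, and $V$ is a vector space.
\item In the \emph{smooth setting}, $P=C^\infty(M)$, $\Omega^k=\Omega^k(M)$, and $V$ is a Hausdorff locally convex space. All multilinear maps are continuous. A central extension is a continuous open surjection of locally convex Lie algebras with central kernel.
\end{itemize}
In the smooth setting we fix a proper embedding $(x_1,\dots,x_N)\colon M\to\mathbb R^N$. Every form is a finite sum of terms $f\,dx_{i_1}\wedge\dots\wedge dx_{i_k}$. Considering $\sum\pi(x_i,x_j)^2$, one sees that $\m=P$ if and only if the bivector $\pi$ vanishes nowhere.

A \emph{cocycle} is a skew-symmetric $V$-valued bilinear map $\psi$ with $\psi(\{f,g\},h)+\cyc=0$.

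\subsection{The candidate}

Let $\Lambda=\iota_\pi$, with the convention $\Lambda(df\wedge dg)=\pi(f,g)$. Define
\[
\delta=\Lambda d+2\iota_E\colon\Omega^1\to P,\qquad D=2\Lambda d-3d\Lambda+6\iota_E\colon\Omega^2\to\Omega^1 .
\]
In the Poisson case, $\delta$ extends to the Koszul differential $\delta=\Lambda d-d\Lambda$, and $D=2\delta-d\Lambda$. The operator $\delta-\frac12d\Lambda$ occurs in \cite[Section 4.3]{JRV20}, where its second term is a defect that is removed with the help of the symplectic form. Here we keep that term.

The forms
\[
c(f,g)=\tfrac12(f\,dg-g\,df),\qquad b(f,g,h)=f\,dg\wedge dh+\cyc
\]
span $\Omega^1$ and $\Omega^2$, because
\begin{equation}\label{eq:span}
f\,dg=c(f,g)+c(1,fg),\qquad 3f\,dg\wedge dh=b(f,g,h)+b(1,fg,h)+b(1,g,fh).
\end{equation}

\begin{Lemma}\label{lem:D}
We have $\delta c(f,g)=\{f,g\}$ and $Db(f,g,h)=6\,c(\{f,g\},h)+\cyc$.
\end{Lemma}
\begin{proof}
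The first formula is immediate. For the second, take cyclic sums
\[
A=\sum\pi(f,g)\,dh,\qquad A'=\sum h\,d\pi(f,g),\qquad A''=\sum(fEg-gEf)\,dh .
\]
Then $\Lambda db=3A$, $d\Lambda b=A+A'$ and $\iota_Eb=A''$. So $Db=3(A-A')+6A''$. Differentiating $\sum h(fEg-gEf)=0$ gives $\sum h\,d(fEg-gEf)=-A''$, so the right hand side has the same value.
\end{proof}

It follows that $I=\delta\Omega^1$ and $\delta D=0$, and that
\begin{equation}\label{eq:e}
\e=\Omega^1/D\Omega^2,\qquad[\alpha,\beta]=c(\delta\alpha,\delta\beta)
\end{equation}
is a Lie algebra. The map $\delta\colon\e\to I$ is a central extension. Moreover, for a linear map $T\colon\Omega^1\to V$, the composition $Tc$ is a cocycle on $P$ if and only if $TD=0$.

In the smooth setting we divide by the closure of $D\Omega^2$ in \eqref{eq:e}, and give $I$ the quotient topology from $\Omega^1$. This is the subspace topology whenever $I$ is closed in $C^\infty(M)$.

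\section{Bilinear maps of finite order}

In \cite{JV16}, cocycles are shown to be differential operators of order one by working in Darboux coordinates. We replace the coordinates by a pair of functions $p,q$ with $\pi(p,q)$ invertible, and work with symbols. The mechanism is the Weyl algebra argument familiar from Kashiwara's lemma. Differential operators modulo Hamiltonian vector fields are also the main tool of \cite{ES10}.

\subsection{Order and symbols}

Bilinear maps $\psi\colon P\times P\to V$ form a $P$-module by $(u\psi)(f,g)=\psi(f,ug)$. We set
\begin{gather*}
(\partial_u\psi)(f,g)=\psi(uf,g)-\psi(f,ug),\\
(\xi_u\psi)(f,g)=\psi(\{u,f\},g),\qquad(\xi'_u\psi)(f,g)=\psi(f,\{u,g\}),\qquad\eta_u=\xi_u-u\xi_1 .
\end{gather*}
The operators $\partial_u,\xi_u,\eta_u$ are $P$-linear, the $\partial_u$ commute with each other, and the $\xi_u$ commute with the $\xi'_v$. One checks that
\begin{equation}\label{eq:rel}
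[\partial_v,\xi_u]=X_u(v)+\partial_{X_u(v)},\qquad[\xi_v,\xi_u]=\xi_{\{u,v\}},\qquad\partial_{uv}=u\partial_v+v\partial_u+\partial_u\partial_v .
\end{equation}

\begin{Definition}
A bilinear map has \emph{order at most $k$} if it is killed by every product of $k+1$ operators $\partial_u$. Such maps form a module $\B_k$. We put $\B_{-1}=0$, $\B=\bigcup_k\B_k$, $G_k=\B_k/\B_{k-1}$ and $G=\bigoplus_k G_k$.
\end{Definition}

Transposition preserves $\B_k$ and exchanges $\xi_u$ with $\xi'_u$. By \eqref{eq:rel}, $\xi_u$ raises the order by at most one. On $G$, the operators $\xi_u,\eta_u$ have degree $1$ and all commute, the $\partial_v$ have degree $-1$, and
\begin{equation}\label{eq:weyl}
[\partial_v,\eta_u]=\pi(u,v).
\end{equation}
An element of $G_k$ with $k\geq1$ that is killed by all $\partial_v$ is zero.

In the smooth setting, extend $f\in P$ to $\hat f\in C^\infty(\mathbb R^N)$ using a fixed tubular retraction and cutoff. For a multi-index $a$, let $R_af$ be the restriction to $M$ of the $a$-th partial derivative of $\hat f$. This is a differential operator of order at most $|a|$. Every $\psi\in\B_k$ satisfies
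\begin{equation}\label{eq:taylor}
\psi(f,g)=\sum_{|a|\leq k}\frac1{a!}\,(\partial_{x_1}^{a_1}\cdots\partial_{x_N}^{a_N}\psi)(1,g\,R_af).
\end{equation}
Indeed, this is Taylor's formula when $\hat f$ is replaced by a polynomial, and polynomials are dense.

\begin{Lemma}\label{lem:one}
The skew-symmetric elements of $\B_1$ are exactly the maps $Tc$ with $T\colon\Omega^1\to V$ linear. The bracket, viewed as a bilinear map into $I$, has order at most one.
\end{Lemma}
\begin{proof}
Since $(\partial_uc)(f,g)=-fg\,du$, the maps $Tc$ and $\delta c$ have order at most one. Conversely, let $\psi\in\B_1$ be skew-symmetric. By \eqref{eq:rel}, $g\mapsto\partial_g\psi$ is a derivation into $\B_0$. So
\[
T(f\,dg)=-(\partial_g\psi)(1,f)=\psi(f,g)+\psi(1,fg)
\]
is well defined on K\"ahler forms. In the smooth setting, it is well defined and continuous on $\Omega^1(M)$ by \eqref{eq:taylor}, since the $R_a$ with $|a|=1$ are vector fields. Clearly $Tc=\psi$.
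\end{proof}

\subsection{A division lemma}

\begin{Lemma}\label{lem:reg}
Let $p,q\in P$ and $\Delta=\pi(p,q)$. Then $\eta_p$ is injective on $G[\Delta^{-1}]$, and $\eta_q$ is injective on $G[\Delta^{-1}]/\eta_pG[\Delta^{-1}]$.
\end{Lemma}
\begin{proof}
Suppose that $[\partial,\eta]=1$ and that $\partial$ is locally nilpotent. If $\eta Y=0$ and $\partial^nY=0$, then $0=\partial^n\eta Y=n\,\partial^{n-1}Y$. By induction $Y=0$, so $\eta$ is injective. By \eqref{eq:weyl}, this applies to the pair $(\Delta^{-1}\partial_q,\eta_p)$. It also applies to $(-\Delta^{-1}\partial_p,\eta_q)$ on the quotient, since both of these operators commute with $\eta_p$.
\end{proof}

\begin{Lemma}\label{lem:div}
Assume that $P$ has no zeros.
\begin{enumerate}
\item If $\varphi\in\B$ and $\xi_u\varphi=0$ for all $u$, then $\varphi=0$. In particular, an element of $\B$ that vanishes on $I\times I$ is zero.
\item Let $u\mapsto A_u$ be a linear map $P\to\B_k$ with
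\begin{equation}\label{eq:closed}
\xi_vA_u-\xi_uA_v=A_{\{u,v\}} .
\end{equation}
Then there is a unique $B\in\B_{k-1}$ with $A_u=\xi_uB$ for all $u$.
\end{enumerate}
The same statements hold with $\xi'$ in place of $\xi$.
\end{Lemma}
\begin{proof}
Finitely many elements $\Delta=\pi(p,q)$ generate the unit ideal. So equalities in $G$ can be tested in the modules $G[\Delta^{-1}]$, and compatible elements of these modules glue.

For (1), the symbol of $\varphi$ is killed by every $\eta_p$, so it vanishes by Lemma \ref{lem:reg}. If $\varphi$ vanishes on $I\times I$, then $\xi_u\xi'_v\varphi=0$ for all $u,v$, and we apply this argument in each variable.

For (2), let $Y_u\in G_k$ be the class of $A_u$, and put $\tilde Y_u=Y_u-uY_1$. Equation \eqref{eq:closed} gives $\xi_vY_u=\xi_uY_v$. Therefore
\[
\eta_pY_u=\xi_u\tilde Y_p,\qquad\eta_q\tilde Y_p=\eta_p\tilde Y_q .
\]
By the second equation and Lemma \ref{lem:reg}, $\tilde Y_p=\eta_pW$ for some $W\in G_{k-1}[\Delta^{-1}]$. The first equation then gives $Y_u=\xi_uW$ for all $u$. This property determines $W$ in every further localization, because $\eta_p$ stays injective. So the local solutions glue to an element of $G_{k-1}$.

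Lift it to $B\in\B_{k-1}$. By \eqref{eq:rel}, the family $A_u-\xi_uB\in\B_{k-1}$ again satisfies \eqref{eq:closed}, and we conclude by induction on $k$. Uniqueness follows from (1), and the last claim by transposition.
\end{proof}

\subsection{The order of a cocycle}

Put $\cL_u=\xi_u+\xi'_u$. For a skew-symmetric $\psi$, the cocycle identity reads
\[
(\cL_u\psi)(f,g)=\psi(u,\{f,g\}).
\]
By Lemma \ref{lem:one}, a cocycle on $P$ therefore satisfies $\cL_u\psi\in\B_1$ for all $u$.

\begin{Lemma}\label{lem:first}
Let $\psi$ be bilinear, with $\cL_u\psi\in\B_1$ for all $u$.
\begin{enumerate}
\item If $P$ has no zeros and $\psi\in\B$, then $\psi\in\B_1$.
\item If $P$ is any Poisson algebra, then $\xi_u\psi\in\B_2$ for all $u$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We use \eqref{eq:square} with $u=1$. In the second variable it gives $\xi'_{a^2}-2a\xi'_a+a^2\xi'_1=0$. In the first variable it gives $\xi_{a^2}=2(a+\partial_a)\xi_a-(a+\partial_a)^2\xi_1$. Hence
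\begin{equation}\label{eq:key}
(2\partial_a\eta_a-\partial_a^2\xi_1)\psi=(\cL_{a^2}-2a\cL_a+a^2\cL_1)\psi\in\B_1 .
\end{equation}

For (1), let $\psi\in\B_k$ with $k\geq2$, and let $\sigma\in G_k$ be its class. Then \eqref{eq:key} and \eqref{eq:weyl} give $\eta_a\partial_a\sigma=0$ for all $a$. In $G[\pi(p,q)^{-1}]$ this implies $\partial_p\sigma=0$. The polarized identity $\eta_p\partial_a\sigma+\eta_a\partial_p\sigma=0$ then gives $\partial_a\sigma=0$ for all $a$. So $\sigma=0$.

For (2), we have $\xi_1=0$, and \eqref{eq:key} polarizes to $(\partial_v\xi_u+\partial_u\xi_v)\psi\in\B_1$. Thus $\partial_{v_3}\partial_{v_2}\partial_{v_1}\xi_u\psi$ is skew-symmetric in $(u,v_1)$ and symmetric in $(v_1,v_2,v_3)$. Such an expression vanishes.
\end{proof}

\section{The universal central extension}

Our aim is to show that every cocycle on $I$ has the form $Tc$. The main difficulty is that $I$ is not a $P$-module, so a cocycle on $I$ has no order to begin with.

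\subsection{The commutator ideal is perfect}

The arguments of this subsection are in the spirit of Herstein's Lie theory of rings \cite{Her69}. For Poisson algebras, related results are in \cite{AA19, SU20}, and for symplectic manifolds perfectness is due to \cite{ALD74}. Let $P^{(0)}=P$, $P^{(1)}=I$, $P^{(2)}=J,\dots$ be the derived series.

\begin{Lemma}\label{lem:rad}
Let $\mathfrak a_n$ be the ideal generated by the elements $X_j(a)$ with $j\in P^{(n)}$ and $a\in P$. Then $\m$ is contained in the radical of $\mathfrak a_n$.
\end{Lemma}
\begin{proof}
The ideal $\mathfrak a_n$ is stable under all $X_u$. In characteristic zero, so is every minimal prime $\mathfrak p$ over it \cite[3.3.2--3.3.3]{Dix96}. Thus $A=P/\mathfrak p$ is a Jacobi algebra and a domain, with $X_j=0$ for $j\in A^{(n)}$. We have to show that $\pi=0$ on $A$.

Suppose that $X_j=0$ for all $j\in A^{(i+1)}$. Then $jEj=X_j(j)=0$, so $Ej=0$ and $\ad_j=0$. For $k\in A^{(i)}$, the image of $\ad_k^2$ lies in $A^{(i+1)}$. Hence $\ad_k^3=0$, and $X_k^5=0$ because $X_k(a)=[\ad_k,a]$. A nilpotent derivation $t$ of $A$ is zero: if $t^r=0$ with $r\geq2$, then $0=t^{2r-2}(a^2)=\binom{2r-2}{r-1}(t^{r-1}a)^2$. So $X_k=0$. By descending induction, $X_u=0$ for all $u\in A$, and $\pi(u,\cdot)=X_u-uX_1=0$.
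\end{proof}

Let $\cR$ be the span of the operators $\ad_j\circ a$ and $\ad_j\circ a\circ\ad_w$, for $j\in J$ and $a,w\in P$. It is stable under composition on the right with multiplication operators, and its elements take values in $J$.

\begin{Lemma}\label{lem:perfect}
If $P$ has no zeros, then $\ad_w\in\cR$ for all $w\in P$. In particular, $I$ is perfect.
\end{Lemma}
\begin{proof}
Let $u,j\in J$ and $a,a'\in P$. For every $w$ we have $\ad_w\ad_j=\ad_j\ad_w+\ad_{\{w,j\}}\in\cR$. Taking $w=a^2u$ and using \eqref{eq:square}, we find $\ad_{au}\circ a\circ\ad_j\in\cR$. Taking $w=au$, we find $\ad_{au}\circ\ad_j\circ a\in\cR$. The difference is
\[
\ad_{au}\circ X_j(a)\in\cR .
\]
Polarization gives $\ad_{au}\circ X_j(a')+\ad_{a'u}\circ X_j(a)\in\cR$. Composing with $X_j(a')$, we obtain $\ad_{au}\circ X_j(a')^2\in\cR$.

By Lemma \ref{lem:rad}, the elements $X_j(a')$ generate the unit ideal, and hence so do their squares. So $\ad_w\in\cR$ for all $w\in PJ$. Finally $PJ=P$, because it contains $X_j(a')=\{j,a'\}-a'\{j,1\}$.
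\end{proof}

\subsection{Extending a cocycle}

Let $\psi$ be a cocycle on $I$. For $u,v\in P$ we obtain a bilinear map on $P$,
\[
\Psi_{u,v}(f,g)=\psi(\{u,f\},\{v,g\}).
\]

\begin{Lemma}\label{lem:finite}
If $\ad_w\in\cR$ for all $w\in P$, then $\Psi_{u,v}\in\B_{11}$ for all $u,v$.
\end{Lemma}
\begin{proof}
Fix $w_1,w_2,w_3\in P$, put $F_i=\{w_i,f_i\}$, and consider the trilinear map
\[
\Phi(f_1,f_2,f_3)=\psi(\{F_1,F_2\},F_3)=-\psi(\{F_2,F_3\},F_1)-\psi(\{F_3,F_1\},F_2).
\]
Write $\partial^{ij}_u$ for the operator $\partial_u$ in the variables $(f_i,f_j)$. As a function of $(f_i,f_j)$, the bracket $\{F_i,F_j\}$ has order at most $3$. By the first expression, $\Phi$ is killed by any four operators $\partial^{12}$. By the second, it is killed by any product of four operators $\partial^{13}$ and four operators $\partial^{23}$.

In a product of eleven operators $\partial^{13}$, substitute $\partial^{13}_u=\partial^{12}_u+\partial^{23}_u$ in seven of the factors. Each resulting term contains four $\partial^{12}$, or four $\partial^{23}$ and four $\partial^{13}$. So $\Phi$ has order at most $10$ in $(f_1,f_3)$.

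Consequently $(f,g)\mapsto\psi(\{k,\{w,f\}\},\{v,g\})$ lies in $\B_{10}$ for $k\in I$ and $w,v\in P$. Since $\ad_{\{k,k'\}}=[\ad_k,\ad_{k'}]$, we get $\Psi_{j,v}\in\B_{10}$ for $j\in J$. Because $\ad_u\in\cR$, the map $\Psi_{u,v}$ is a sum of terms $(a+\partial_a)\Psi_{j,v}$ and $\xi_w(a+\partial_a)\Psi_{j,v}$.
\end{proof}

\begin{Proposition}\label{prop:ext}
If $P$ has no zeros, then every cocycle $\psi$ on $I$ is the restriction of $Tc$ for a unique linear map $T\colon\Omega^1\to V$ with $TD=0$.
\end{Proposition}
\begin{proof}
For fixed $v$, the family $u\mapsto\Psi_{u,v}$ satisfies \eqref{eq:closed} by the Jacobi identity. Lemmas \ref{lem:perfect}, \ref{lem:finite} and \ref{lem:div} give a unique $B_v\in\B_{10}$ with $\Psi_{u,v}=\xi_uB_v$. By uniqueness, $B_v$ is linear in $v$. The element $\xi'_wB_v-\xi'_vB_w-B_{\{v,w\}}$ is killed by all $\xi_u$, so it is zero. A second application of Lemma \ref{lem:div} gives $\tilde\psi\in\B$ with
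\[
\Psi_{u,v}=\xi_u\xi'_v\tilde\psi .
\]
In other words, $\tilde\psi$ extends $\psi$. By Lemma \ref{lem:div}(1) it is the only extension in $\B$, so it is skew-symmetric.

Consider the alternating map $\Gamma(u,f,g)=\tilde\psi(\{u,f\},g)+\cyc$. For fixed $u$, the map $\Gamma_u=\Gamma(u,\cdot,\cdot)$ equals $\cL_u\tilde\psi-\tilde\psi(u,\{\cdot,\cdot\})$, so it lies in $\B$. For $u\in I$ it vanishes on $I\times I$, and is therefore zero. As $\Gamma$ is alternating, $\Gamma_u$ now vanishes on $I\times P$ for every $u\in P$. Hence $\Gamma=0$, and $\tilde\psi$ is a cocycle.

By Lemmas \ref{lem:first} and \ref{lem:one}, $\tilde\psi=Tc$. The map $T$ is unique by \eqref{eq:span}, and $TD=0$ by Lemma \ref{lem:D}.
\end{proof}

\subsection{The main theorem}

We can now assemble the result.

\begin{Theorem}\label{thm:main}
Let $P$ be a Poisson or Jacobi algebra without zeros, in the algebraic or in the smooth setting.
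\begin{enumerate}
\item The commutator ideal $I$ is perfect, and its universal central extension is
\[
\delta\colon\ \e=\Omega^1/D\Omega^2\longrightarrow I,\qquad[\alpha,\beta]=\tfrac12(\delta\alpha\cdot d\delta\beta-\delta\beta\cdot d\delta\alpha).
\]
\item Every cocycle on $P$ is uniquely of the form $Tc+\psi_0$, where $TD=0$ and $\psi_0$ is a skew-symmetric map that vanishes on $I\times P$. All such sums are cocycles, and the coboundaries are the maps $\lambda\delta c$ with $\lambda\colon P\to V$.
\end{enumerate}
In the algebraic setting, the Lie algebra homology is therefore
\[
H_2(I)=\ker\delta/D\Omega^2,\qquad H_2(P)\simeq\ker\delta/D\Omega^2\oplus\textstyle\bigwedge^2(P/I).
\]
\end{Theorem}
\begin{proof}
Perfectness is Lemma \ref{lem:perfect}. Let $q\colon\mathfrak h\to I$ be a central extension. Then $\psi(qx,qy)=[x,y]$ is a well defined cocycle on $I$ with values in the vector space $\mathfrak h$. In the smooth setting it is continuous because $q$ is open. Proposition \ref{prop:ext} gives a unique $T\colon\e\to\mathfrak h$ with
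\begin{equation}\label{eq:univ}
T[\alpha,\beta]=\psi(\delta\alpha,\delta\beta).
\end{equation}
The maps $qT$ and $\delta$ define the same cocycle on $I$, so they are equal. Thus $\psi(\delta\alpha,\delta\beta)=[T\alpha,T\beta]$, and $T$ is a morphism of extensions. Every such morphism satisfies \eqref{eq:univ}, so $T$ is the only one.

Given a cocycle on $P$, apply Proposition \ref{prop:ext} to its restriction to $I$ and subtract $Tc$. The difference $\psi_0$ vanishes on $I\times I$. By the cocycle identity it vanishes on $\{I,I\}\times P=I\times P$. The remaining claims are immediate.
\end{proof}

\begin{Remark}
The commutator algebra of the Lie algebra $\{X_f\mid f\in P\}$ of Hamiltonian vector fields is $\{X_f\mid f\in I\}$. For Poisson algebras this is the quotient of $I$ by the Casimirs it contains. A central quotient of a perfect Lie algebra has the same universal central extension, so it is again $\e$. Theorem \ref{thm:main} can be seen as a Poisson analogue of the theorem of Kassel and Loday on $\mathfrak{sl}_n(A)$ \cite{KL82}, with $\ker\delta/D\Omega^2$ in the role of cyclic homology.
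\end{Remark}

\subsection{Examples}

\begin{Example}[Symplectic manifolds]
Let $\dim M=2n$ and $L=\omega\wedge$. Since $df=-\delta(f\omega)$, we have $D=\delta\circ(2+L\Lambda)$. On 2-forms, $2+L\Lambda$ is invertible, with eigenvalues $2$ and $2+n$. So $D\Omega^2=\delta\Omega^2$, and we recover Theorem \ref{thm:JV}.
\end{Example}

\begin{Example}[Contact manifolds]
Let $\theta$ be a contact form in dimension $2n+1\geq3$. Then $E$ is the Reeb field, $\pi$ annihilates $\theta$, and $\Lambda d\theta=n$. For a 1-form $\gamma$ with $\iota_E\gamma=0$ we have $\Lambda(d\theta\wedge\gamma)=(n-1)\gamma$. Therefore
\[
D(\theta\wedge\gamma)=(2n+4)\gamma-2(\Lambda d\gamma)\theta,\qquad\delta(f\theta)=(n+2)f .
\]
So every class in $\e$ is represented by some $f\theta$, and $\delta\colon\e\to C^\infty(M)$ is an isomorphism. The Lie algebra of contact vector fields is thus its own universal central extension, in agreement with \cite{Con26}.
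\end{Example}

\begin{Example}[Locally conformally symplectic manifolds]
Let $\omega$ be non-degenerate, with $d\omega=-\vartheta\wedge\omega$ and $d\vartheta=0$. Locally $\vartheta=d\phi$, the form $\omega_0=e^\phi\omega$ is symplectic, and $\{f,g\}=e^{-\phi}\{e^\phi f,e^\phi g\}_0$. Rescaling all arguments by $e^\phi$ multiplies $c$ by $e^{2\phi}$ and $b$ by $e^{3\phi}$. So Lemma \ref{lem:D} gives
\[
\delta=e^{-\phi}\delta_0e^{2\phi},\qquad D=e^{-2\phi}\delta_0e^{3\phi}(2+L\Lambda).
\]
The star operator of $\omega_0$ turns $\delta_0$ into $\pm d$ \cite{Bry88}, and on $k$-forms it is $e^{(n-k)\phi}$ times the star operator of $\omega$. Hence the kernel of the universal central extension is the twisted de Rham cohomology $H^{2n-1}\big(M,\,d+(n+1)\vartheta\wedge\big)$.
\end{Example}

By Lemma \ref{lem:D}, condition \eqref{eq:JRV} says that $D\Omega^2\subseteq\delta\Omega^2$, or equivalently that $d\Lambda\Omega^2\subseteq\delta\Omega^2$. In that case $\Omega^1/\delta\Omega^2$ is a quotient of $\e$. The next two examples show that the condition can fail, and that the quotient can be proper.

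\begin{Example}
Let $M=S\times N$, with $S$ compact, connected and symplectic, and with the zero bracket on $N$. For a 2-form $\beta$ and a 1-form $\gamma$ along $S$, and a function $s$ on $N$, we have
\[
D\beta=D_S\beta-d_N\Lambda\beta,\qquad D(\gamma\wedge ds)=2(\delta\gamma)\,ds .
\]
On 2-forms along $N$, $D$ vanishes. The second formula lets us replace 1-forms along $N$ by their averages over $S$. Forms $\beta=s\omega$ then contribute all exact 1-forms on $N$. So the kernel of the universal central extension is
\[
C^\infty\big(N,H_1^{\rm can}(S)\big)\oplus\Omega^1(N)/dC^\infty(N).
\]
The average over $S$ of the $N$-component vanishes on $\delta\Omega^2$, but not on $d\Lambda(s\omega)=n\,ds$. Thus \eqref{eq:JRV} fails whenever $\dim N>0$.
\end{Example}

\begin{Example}
Let $P=\mathbb C[x^{\pm1},y^{\pm1},t^{\pm1}]$, with $t$ central and $\{x,y\}=txy$. For $\beta_k=t^k\frac{dx}x\wedge\frac{dy}y$ we compute
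\[
\delta\beta_k=-t^k\,dt,\qquad D\beta_k=-(k+3)\,t^k\,dt .
\]
Monomials involving $x$ or $y$ lie in $I$, and $d\delta=-\delta d$. Hence $dP\subseteq\delta\Omega^2$, so \eqref{eq:JRV} holds. The operator $D$ preserves the weights in $x$ and $y$, and kills $t^k\frac{dx}x\wedge dt$ and $t^k\frac{dy}y\wedge dt$. So $t^{-3}dt$ is non-zero in $\e$, but zero in $\Omega^1/\delta\Omega^2$. The latter extension is therefore not universal.
\end{Example}

\section{Poisson manifolds with zeros}

Some assumption on the zeros of $\pi$ is needed.

\begin{Example}
On $\mathbb R^2$ with $\pi=x^2\partial_x\wedge\partial_y$, put $\psi(f,g)=(f_xg_{xx}-f_{xx}g_x)(0)$. Then $\psi(\{f,g\},h)=-2\big((f_xg_y-f_yg_x)h_x\big)(0)$, so $\psi$ is a cocycle. We have $3c(x,x^2)=c(1,x^3)$, and $x^2,x^3\in I$. Hence $3\psi(x,x^2)-\psi(1,x^3)$ would vanish if $\psi$ had the form $Tc+\psi_0$. It equals $6$.
\end{Example}

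We will show that this does not happen at zeros with semisimple isotropy. From now on $E=0$, and $\g$ is a real or complex semisimple Lie algebra.

\subsection{The symmetric algebra}

The Poisson algebra $S(\g)$ is the direct sum of its centre $S(\g)^\g$ and the perfect ideal $I_0=\{S(\g),S(\g)\}=\{\g,S(\g)\}$.

\begin{Proposition}\label{prop:Sg}
Every cocycle on $I_0$ is a coboundary. A homogeneous cocycle is the coboundary of a homogeneous functional.
\end{Proposition}
\begin{proof}
We may work over $\mathbb C$, with a scalar cocycle $\psi$ that is homogeneous of total degree $n$. Extend it to $S(\g)$ by zero on the centre. The map $x\mapsto\psi(x,\cdot)$ is a 1-cocycle of $\g$ with values in $S^{n-1}(\g)^*$. By Whitehead's lemma, we can subtract a homogeneous coboundary to arrange that $\psi(\g,\cdot)=0$. Then $\psi$ is $\g$-invariant. For $a,b,z\in\g$, define the polynomials
\[
\Psi(a,b)=\psi(e^a,e^b),\qquad F_z(a,b)=\psi(e^a,\{z,e^b\}).
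\]
Thus $F_z$ is the derivative of $\Psi$ in the variable $b$ along $[z,b]$. We have to show that $F=0$. Invariance and skew-symmetry give $F_z(a,b)=F_z(b,a)$.

On these generating functions, $\partial_x$ acts as the derivative in the direction $(x,-x)$. By Lemma \ref{lem:first}(2), $b\mapsto F_z(u-b,b)$ has degree at most two. Put $A_a(x,y)=\psi(e^a,xy)$. Since $\psi(\cdot,\g)=0$, we have $F_z(a,b)=A_a(b,[z,b])+O(|b|^3)$. It follows that
\begin{equation}\label{eq:F}
F_z(a,b)=A_{a+b}(b,[z,b]).
\end{equation}
For fixed $a$, the 1-form $y\mapsto A_{a+b}(b,y)$ in the variable $b$ is therefore exact on every adjoint orbit. Its differential is $K_{a+b}(b)$, where $K_u(b)$ denotes the exterior derivative of $A_u(b,\cdot)$ with respect to $u$. So for each fixed $u$, the 2-form $b\mapsto K_u(b)$ has linear coefficients and vanishes on all adjoint orbits.

Let $p_1,\dots,p_l$ be homogeneous generators of the invariant polynomials on $\g$. Their differentials are independent exactly at the regular elements, where they cut out the tangent spaces to the orbits \cite{Kos63}. The non-regular elements have codimension three \cite{Vel72}. We use Saito's theorem \cite{Sai76}: if polynomial 1-forms $\omega_1,\dots,\omega_l$ are independent outside a set of codimension greater than $k$, then every polynomial $k$-form annihilated by $\omega_1\wedge\dots\wedge\omega_l$ lies in the ideal generated by the $\omega_i$. So $K_u$ lies in the ideal generated by the $dp_i$. For reasons of degree only the quadratic generators contribute, and
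\[
K_u(b)=\sum_i\kappa_i(b,\cdot)\wedge\ell_i(u).
\]
Here $\kappa_i$ is the Killing form of the $i$-th simple ideal $\g_i$, and $\ell_i(u)\in\g^*$. Taking $b\in\g_i$ shows that $\ell_i(u)$ is unique, so $\ell_i$ is a polynomial 1-form.

The form $K_u(b)$ is closed in $u$, so $\kappa_i(b,\cdot)\wedge d\ell_i=0$ for all $b\in\g_i$. As $\dim\g_i\geq3$, we get $d\ell_i=0$ and $\ell_i=d\lambda_i$. The derivative of $A+\sum\lambda_i\kappa_i$ is then totally symmetric. So this tensor is the Hessian $H$ of a polynomial $\varphi$, homogeneous of degree $n$. Since $\kappa_i(b,[z,b])=0$, we may replace $A$ by $H$ in \eqref{eq:F}. Since $F$ is invariant, we may also replace $\varphi$ by its invariant component.

The symmetry of $F$ now says that $H_u(b,[z,b])=H_u(u-b,[z,u-b])$. The terms linear in $b$ give
\[
H_u(u,[z,b])+H_u(b,[z,u])=0 .
\]
By Euler's formula, the first summand is $(n-1)\,d\varphi_u([z,b])$. Differentiating $d\varphi_u([z,u])=0$ shows that the second is $-d\varphi_u([z,b])$. Since $\g$ is perfect, $(n-2)\,d\varphi=0$. So $\varphi$ is constant or an invariant quadratic form, and in both cases $F=0$.
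\end{proof}

\subsection{Polynomial forms}

On any Poisson manifold, put $D_k=k\delta-d\Lambda$ on $\Omega^k$, so that $D_1=\delta$ and $D_2=D$. The relations $[\Lambda,\delta]=0$ and $\delta d=-d\delta$ give $\delta d\Lambda=-d\Lambda\delta$ and $d\Lambda d\Lambda=d\Lambda\delta$. Hence $D_kD_{k+1}=0$.

On $\g^*$, polynomial forms with coefficients of degree $m$ make up the Chevalley--Eilenberg complex $S^m(\g)\otimes\bigwedge\g$ for the differential $\delta$. They also form a complex for $D_\bullet$. Let $\iota$ be contraction with the Euler vector field. Note that $\iota(dx\wedge dy\wedge dw)=b(x,y,w)$ for $x,y,w\in\g$.

\begin{Lemma}\label{lem:poly}
On polynomial forms on $\g^*$, the homology of $D_\bullet$ in degrees $1$ and $2$ is concentrated in $m=1$. In both degrees it is isomorphic to $H_3(\g)$. In degree $2$ it is represented by the forms $\iota\gamma$, with $\gamma\in\bigwedge^3\g$ a Chevalley--Eilenberg cycle.
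\end{Lemma}
\begin{proof}
Put $Q_k=k+1-\iota d$ on $\Omega^k$. The operator $\Lambda$ commutes with $\iota$ and lowers the eigenvalue of $d\iota+\iota d$ by one. Hence $d\Lambda\iota d=\Lambda d\iota d-\Lambda d-\iota d\Lambda d$. Expanding both sides, we find
\begin{equation}\label{eq:Q}
Q_{k-1}D_k=k\,\delta Q_k,\qquad Q_k\,(k+1-d\iota)=(k+1)(1-m).
\end{equation}
For $m\neq1$, the homology is therefore $H_k(\g,S^m\g)$. This vanishes for $k=1,2$ by Whitehead's lemmas.

For $m=1$, split $\g\otimes\bigwedge^k\g=C_k\oplus\iota\bigwedge^{k+1}\g$, where $C_k$ consists of the closed forms. The second summand is the kernel of $Q_k$, so it is a subcomplex by \eqref{eq:Q}. Since $dD_k=-k\delta d$, the map $d$ identifies its homology with $H_{k+1}(\g)$. On $C_k$ we have $D_k=(k+1)\delta$. The sequence
\[
0\to C_k\to\g\otimes{\textstyle\bigwedge^k}\g\xrightarrow{\ d\ }{\textstyle\bigwedge^{k+1}}\g\to0
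\]
is exact and $H_\bullet(\g,\g)=0$, so $H_k(C)\simeq H_{k+2}(\g)$. Finally, $H_2(\g)=H_4(\g)=0$.
\end{proof}

\subsection{Zeros with semisimple isotropy}

Let $(M,\pi)$ be a Poisson manifold with finite zero set $Z$, and assume that every isotropy Lie algebra $\g_z=T^*_zM$, $z\in Z$, is semisimple. Then $\m$ is the ideal of functions vanishing on $Z$, and it is finitely generated. By \cite{Wei83} and Borel's lemma, there are coordinates at each $z\in Z$ in which $\pi$ is linear to infinite order. All jets below refer to these coordinates. Let $P^\circ$ be the ideal of functions that vanish near $Z$.

\begin{Lemma}\label{lem:perfect2}
We have $\ad_u\in\cR$ for all $u\in P$. In particular, $I$ is perfect.
\end{Lemma}
\begin{proof}
By Lemma \ref{lem:rad} with $n=3$, the ideal $P\{J,J\}$ contains a power of $\m$. It surjects onto $\m/\m^2=\bigoplus\g_z$, so it equals $\m$. The identities
\[
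a\{j,j'\}=\{j,aj'\}-j'\{j,a\},\qquad\ad_{uv}=\ad_u\circ v+\ad_v\circ u
\]
now give $\ad_u\in\cR$ for $u\in\m$. It remains to treat a function $u$ that is locally constant near $Z$. Choose $h\in\m$ equal to $1$ near the support of $du$. Then $\ad_u=\ad_u\circ h=\ad_{uh}-\ad_h\circ u\in\cR$.
\end{proof}

Let $V$ be a Banach space. By \eqref{eq:taylor}, elements of $\B$ vanish on pairs of functions with disjoint supports. We call $\varphi\in\B$ \emph{negligible} if it vanishes on $P^\circ\times P^\circ$. It then vanishes as soon as one argument lies in $P^\circ$.

\begin{Lemma}\label{lem:mod}
Let $\psi$ be a $V$-valued cocycle on $I$. There is a continuous $T\colon\Omega^1\to V$ such that $\Psi_{u,v}-\xi_u\xi'_v(Tc)$ is negligible for all $u,v$, and such that $TD$ kills all forms that vanish near $Z$.
\end{Lemma}
\begin{proof}
Let $\bar\B_k$ be the quotient of $\B_k$ by its negligible elements. The operators $\partial_u,\xi_u,\xi'_u$ and transposition descend to $\bar\B=\bigcup\bar\B_k$. Choose $\rho\in\m$ positive outside $Z$ and equal to the sum of the squares of the coordinates near each zero.

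Multiplication by $\rho$ is injective on $\bar\B_k$. It is also surjective. Indeed, by \eqref{eq:taylor} it suffices to divide a continuous linear map $\tau\colon P\to V$ by $\rho$ outside $Z$. Such a map is bounded by a $C^r$-norm on a compact set. So $h\mapsto\tau(h/\rho)$ is defined and continuous on functions whose $(r+2)$-jet vanishes on $Z$. This subspace is closed and of finite codimension, so the map extends to $P$.

The associated graded of $\bar\B$ is thus a module over $P[\rho^{-1}]$, and in this ring the elements $\pi(p,q)$ generate the unit ideal. By \eqref{eq:taylor}, a symbol of positive degree that is killed by all $\partial_v$ is zero. Apart from the commutation relations, these are the only facts used in the proofs of Lemmas \ref{lem:div} and \ref{lem:first}(1). So these lemmas hold in $\bar\B$. Lemmas \ref{lem:perfect2} and \ref{lem:finite} give $\Psi_{u,v}\in\B_{11}$. As in Proposition \ref{prop:ext}, we obtain a skew-symmetric $\tilde\psi\in\B$ with $\Psi_{u,v}-\xi_u\xi'_v\tilde\psi$ negligible.

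Define $\Gamma$ from $\tilde\psi$ as before, and put $I^\circ=\{P,P^\circ\}$. As $\tilde\psi=\psi$ on $I^\circ\times I^\circ$, the map $\Gamma$ vanishes on $(I^\circ)^3$. For $u\in I^\circ$, all $\xi_v\xi'_w\Gamma_u$ are therefore negligible, and so is $\Gamma_u$. Since $\Gamma$ is alternating, all $\xi_v\Gamma_u$ are then negligible for $u\in P^\circ$, and so is $\Gamma_u$. Finally, $\Gamma(u,f,g)$ only depends on $u$ near the supports of $f$ and $g$. So $\Gamma_u$ is negligible for every $u\in P$.

Now Lemma \ref{lem:first}(1) in $\bar\B$ and Lemma \ref{lem:one} allow us to take $\tilde\psi=Tc$. Then $TDb(u,f,g)=6\Gamma(u,f,g)=0$ for $f,g\in P^\circ$. By \eqref{eq:span}, these forms $b(u,f,g)$ span all 2-forms that vanish near $Z$.
\end{proof}

It remains to correct $T$ by terms supported on $Z$.

\begin{Theorem}\label{thm:zeros}
Let $(M,\pi)$ be a Poisson manifold with finitely many zeros, all with semisimple isotropy. Let $\mathfrak u$ be the closure of $[\e,\e]$ in $\e=\Omega^1(M)/\overline{D\Omega^2(M)}$.
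\begin{enumerate}
\item The commutator ideal $I$ of $C^\infty(M)$ is perfect, and $\delta\colon\mathfrak u\to I$ is universal among its central extensions by complete locally convex Lie algebras.
\item The codimension of $\mathfrak u$ in $\e$ is $\sum_{z\in Z}\dim H_3(\g_z)$.
\item Every Banach space valued cocycle on $C^\infty(M)$ has the form $Tc+\psi_0$, where $TD=0$ and $\psi_0$ vanishes on $I\times C^\infty(M)$.
\end{enumerate}
\end{Theorem}
\begin{proof}
Let $\psi$ be a cocycle on $I$ with values in a Banach space. Take $T$ from Lemma \ref{lem:mod}, and put $\chi=\psi-Tc$ on $I\times I$.

The map $(\alpha,\beta)\mapsto\chi(\delta\alpha,\delta\beta)$ vanishes if one of the forms vanishes near $Z$, or if the two forms have disjoint supports. So it is a sum over $z\in Z$ of bilinear maps in the $r$-jets of $\alpha$ and $\beta$ at $z$, for some $r$. Suppose that $\delta\alpha$ has vanishing $(r+1)$-jet at $z$. Since $H_1(\g_z,S^m\g_z)=0$, the $r$-jet of $\alpha$ at $z$ is that of some $\delta\beta'$, and $\delta\delta\beta'=0$. It follows that $\chi=\sum_z\chi_z$, where $\chi_z$ only depends on finite jets at $z$. We view $\chi_z$ as a bilinear map on $I_0\subset S(\g_z)$ that vanishes in high degrees.

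Likewise $TD=\sum_zS_z$, where $S_z$ only depends on a finite jet at $z$. We have $S_zD_3=0$ because $DD_3=0$. For $f,g,h\in I$, Lemma \ref{lem:D} and the cocycle identity for $\psi$ give
\[
TDb(f,g,h)=-6\,\chi(\{f,g\},h)+\cyc .
\]
Since $\g_z$ is perfect, we can choose $f,g,h\in I$ with the jets of prescribed linear functions at $z$, and vanishing near the other zeros. We see that $S_z(\iota\gamma)=0$ for every Chevalley--Eilenberg cycle $\gamma\in\bigwedge^3\g_z$. By Lemma \ref{lem:poly}, $S_z$ vanishes on the kernel of $D$ in the polynomial forms. So $S_z=T_zD$, where $T_z$ only depends on a finite jet at $z$.

Replace $T$ by $T-\sum T_z$. Then $TD=0$, and each $\chi_z$ becomes a cocycle on $I_0$ that vanishes in high degrees. By Proposition \ref{prop:Sg}, $\chi_z=\lambda_z\delta c$, where $\lambda_z$ only depends on a finite jet. Hence $\psi$ is the restriction of $(T+\sum\lambda_z\delta)c$. Together with Lemma \ref{lem:perfect2}, this proves (3), as in Theorem \ref{thm:main}.

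For (1), perfectness gives $\e=\mathfrak u+\ker\delta$. So $[\mathfrak u,\mathfrak u]$ is dense in $\mathfrak u$, and $\delta\colon\mathfrak u\to I$ is surjective, hence open. The restriction to $\mathfrak u$ of a map representing $\psi$ is determined by \eqref{eq:univ}. A complete locally convex space is a projective limit of Banach spaces. So for every cocycle with values in such a space there is a unique continuous map on $\mathfrak u$ satisfying \eqref{eq:univ}. Universality follows as in Theorem \ref{thm:main}.

For (2), the annihilator of $\mathfrak u$ consists of the scalar $T$ with $TD=0$ and $Tc=0$ on $I\times I$. For such $T$, the map $Tc$ is negligible by Lemma \ref{lem:div}(1) in $\bar\B$. So $T$ only depends on finite jets at $Z$. By Lemma \ref{lem:poly}, the finite jet solutions of $TD=0$, modulo those of the form $\lambda\delta$, make up the space $\bigoplus_zH_3(\g_z)^*$. By Proposition \ref{prop:Sg}, each class has a representative with $Tc=0$ on $I\times I$. It is unique, because $I$ is perfect.
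\end{proof}

\begin{Example}
Let $M=\g^*$ for a real semisimple Lie algebra $\g$. The smooth forms split into those with linear coefficients and those whose Taylor series has no linear term, compatibly with $\delta$ and $D_\bullet$. On the second summand, the Euler operator on coefficients minus one is invertible. So by \eqref{eq:Q}, the maps $Q_k$ identify the two complexes there. The first summand contributes $H_3(\g)$ to $\e$. The functionals that cut out $\mathfrak u$ are homogeneous with $m=1$, and they remove exactly this contribution.

The kernel of the universal central extension of $I$ is therefore the Hausdorff quotient of $H_1^{\rm can}(\g^*)$. For compact $\g$ it vanishes \cite{GW92}, so $I$ is centrally closed. For $\g=\mathfrak{sl}(2,\mathbb R)$ it is infinite dimensional, by the computation of M\u{a}rcu\c{t} and Zeiser \cite{MZ19} as presented in \cite[Section 5]{JRV20}.
\end{Example}

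We do not know whether Theorem \ref{thm:zeros} has an analogue for all zeros with perfect isotropy.

\end{document}
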